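# Testing connectedness of images with O(ε⁻¹ log ε⁻¹) queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an adaptive, one-sided error tester for connectedness of black-and-white images with query and time complexity $O(\varepsilon^{-1}\log\varepsilon^{-1})$. The best previous bound was $O(\varepsilon^{-3/2}\sqrt{\log\varepsilon^{-1}})$. Our bound is optimal up to the logarithmic factor, and we show that this factor cannot be replaced by a constant. We also show that nonadaptive testers need $\Omega(\varepsilon^{-2})$ queries with one-sided error, which is tight, and $\Omega(\varepsilon^{-2}/\log^3\varepsilon^{-1})$ queries with two-sided error.

## 1. Introduction

An $n\times n$ *image* is a set $B\subseteq\{0,\dots,n-1\}^2$ of black pixels. The other pixels are white. Two pixels are adjacent if their $\ell_1$-distance is 1. The image is *connected* if $B$ is empty or induces a connected graph.

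Let $\operatorname{Dist}(B)$ be the minimum of $|B\triangle B'|$ over connected images $B'$. The image is *$\varepsilon$-far* if $\operatorname{Dist}(B)\ge\varepsilon n^2$. An *$\varepsilon$-tester* queries pixels, and must accept connected images and reject $\varepsilon$-far images, each with probability at least $2/3$. It has *one-sided error* if it always accepts connected images. It is *nonadaptive* if its queries do not depend on the answers.

### Previous results

Raskhodnikova [1] introduced the problem and gave a tester with $O(\varepsilon^{-2}\log^2\varepsilon^{-1})$ queries. Berman, Raskhodnikova and Yaroslavtsev [2] removed one logarithm. To my knowledge, the best previous bounds are those of Berman, Murzabulatov, Raskhodnikova and Ristache [3], shown below. Their upper bounds have one-sided error and assume $n\ge8\varepsilon^{-3/2}$.

| Bound | Previous [3] | This paper |
|---|---|---|
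| Adaptive, upper | $O(\varepsilon^{-3/2}\sqrt{\log\varepsilon^{-1}})$ | $O(\varepsilon^{-1}\log\varepsilon^{-1})$ |
| Adaptive, lower | $\Omega(\varepsilon^{-1})$ | $\omega(\varepsilon^{-1})$ |
| Nonadaptive, upper | $O(\varepsilon^{-2})$ | unchanged |
| Nonadaptive one-sided, lower | $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ | $\Omega(\varepsilon^{-2})$ |
| Nonadaptive two-sided, lower | $\Omega(\varepsilon^{-1})$ | $\Omega(\varepsilon^{-2}/\log^3\varepsilon^{-1})$ |

For constant-degree graphs given by adjacency lists, Palit, Pallavoor, Raskhodnikova and Varma [4] recently proved a tight $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ lower bound. Results in that model do not transfer directly to images. The lower bound relabels vertices at random. The upper bounds need many components, whereas an $\varepsilon$-far image may have only $O(\varepsilon^2n^2)$.

### New results

**Theorem 1.** For every $n$ and every $\varepsilon\in(0,1/2]$, connectedness of $n\times n$ images has an adaptive, one-sided error $\varepsilon$-tester with worst-case query and time complexity $O(\varepsilon^{-1}\log\varepsilon^{-1})$.

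As in [3], queries, random sampling and arithmetic operations have unit cost.

**Theorem 2.** Let $\varepsilon$ be sufficiently small and $n\ge1/\varepsilon$.

- (a) Every nonadaptive one-sided error $\varepsilon$-tester makes $\Omega(\varepsilon^{-2})$ queries.
- (b) Every nonadaptive $\varepsilon$-tester makes $\Omega(\varepsilon^{-2}/\log^3\varepsilon^{-1})$ queries.

**Theorem 3.** For every $C$ there is $\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$ and all sufficiently large $n$, every $\varepsilon$-tester makes more than $C/\varepsilon$ queries. This includes adaptive testers with two-sided error.

Thus the optimal exponent of $1/\varepsilon$ is 1 for adaptive testers and 2 for nonadaptive testers, with either type of error. The exact adaptive complexity, between $\omega(\varepsilon^{-1})$ and $O(\varepsilon^{-1}\log\varepsilon^{-1})$, remains open.

### Approach and credit

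At each scale, our tester regards a dyadic block as black if its frame contains a black pixel. We bound the distance to connectedness using the components of these coarse images and the black pixels they miss (Lemma 5). Searching for components at every scale would cost two logarithmic factors. We save one by tracing only component boundaries. These satisfy a packing bound across all scales, unless the image is already easy to reject (Lemma 7).

Counting components at many scales to estimate a connection cost comes from sublinear spanning tree algorithms [5, 6]. The final connecting grid comes from [7]. The level-by-level sampling, the capped local costs and the random search cutoff follow [3], whose cutoff adapts one from [8]. Theorem 2(b) combines randomly hidden pixels, as in the lower bound of [3], with bounded indistinguishability [9, 10].

## 2. The adaptive tester

Pad the image with white pixels so that $n$ is a power of 2. This does not decrease $\operatorname{Dist}$. Indeed, clamping coordinates to the original square maps connected sets to connected sets and does not increase their symmetric difference with $B$.

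Let $k$ be the power of 2 with $4/\varepsilon\le k<8/\varepsilon$. It suffices to reject padded images with $\operatorname{Dist}(B)\ge n^2/k$. Define $J$ by $2^J=\min(n,8k)$.

### 2.1 Blocks and clusters

For each level $j\in\{0,\dots,J\}$, partition the image into *$j$-blocks*, the aligned squares of side $2^j$. Two $j$-blocks are *adjacent* if they share a side. The *frame* of a block consists of its first and last rows and columns.

Fix a black pixel $z$. A block is *active* if it contains $z$ or has a black pixel on its frame, and *inactive* otherwise. Deciding this for a $j$-block takes $O(2^j)$ queries. Every active block contains a black pixel. A *$j$-cluster* is a connected component of the active $j$-blocks under adjacency.

**Lemma 4.** If an inactive block contains a black pixel, or some cluster does not contain $z$, then $B$ is disconnected.

*Proof.* Follow a black path starting at $z$. Whenever it steps from one $j$-block to another, it uses a frame pixel of each. So every $j$-block it visits is active and lies in the cluster of $z$. ∎

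Let $c_j$ be the number of $j$-clusters that do not contain $z$, and put
$$w_j=\sum_{\text{inactive $j$-blocks }P}\min(|B\cap P|,\,2^j).$$

**Lemma 5 (repair).**
$$\operatorname{Dist}(B)\le\frac{n^2}{2k}+6\sum_{j=0}^J(2^jc_j+w_j).$$

*Proof.* Call an inactive $j$-block *heavy* if it has at least $2^j$ black pixels, and *light* otherwise. Let $h_j$ be the number of heavy $j$-blocks, and let $\ell_j$ be the number of black pixels in light $j$-blocks. Then $w_j=2^jh_j+\ell_j$.

Let $S_j$ be the set of black pixels that lie in no light block of level at most $j$. Then $B=S_0\supseteq S_1\supseteq\dots\supseteq S_J\ni z$. We use two facts.

1. Every $j$-block that meets $S_j$ is active or heavy, by definition.
2. Every active $j$-block meets $S_j$. This is because $z$, or a black pixel on the block's frame, makes every sub-block containing it active.

We construct images $B=X_0\subseteq X_1\subseteq\dots\subseteq X_J$ with the following property.

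$(*_j)$ Any two pixels of $S_j$ in the same $j$-block or in adjacent $j$-blocks are connected in $X_j$.

Property $(*_0)$ is trivial. Assume $(*_j)$. By fact 2, the pixels of $S_j$ in any one $j$-cluster are all connected in $X_j$. By fact 1, $S_j$ therefore meets at most $1+c_j+h_j$ components of $X_j$.

Starting from $X_j$, as long as some pair violates $(*_{j+1})$, blacken a shortest grid path between its two pixels. Such a path has at most $3\cdot2^{j+1}$ pixels, and it reduces the number of components meeting $S_j$. This produces $X_{j+1}$ with
$$|X_{j+1}\setminus X_j|\le6\cdot2^j(c_j+h_j).$$

If $2^J=n$, then $S_J$ lies in one component of $X_J$. Otherwise $2^J=8k$. In that case choose one pixel in every $J$-block, from $S_J$ when possible. Join the chosen pixels by shortest paths along a spanning tree of the grid of $J$-blocks. This blackens at most $3\cdot2^J\cdot n^2/4^J\le n^2/(2k)$ more pixels.

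In both cases $S_J$ now lies in a single component $Y$, and
$$|Y\setminus B|\le\frac{n^2}{2k}+6\sum_j2^j(c_j+h_j),\qquad |B\setminus Y|\le|B\setminus S_J|\le\sum_j\ell_j.$$
Since $Y$ is a connected image, the lemma follows. ∎

### 2.2 Contours

Extend the tiling by $j$-blocks to the whole plane, declaring blocks outside the image inactive. A *$j$-edge* is a side shared by an active and an inactive $j$-block. Direct it so that the active block is on its left. Let $E_j$ be the set of $j$-edges. Then $|E_j|\le4n^2/4^j$.

Consider an edge with left block $L$ and right block $R$. Let $L'$ and $R'$ be the blocks immediately ahead of them. Define its *successor* as follows.

- If $L'$ is inactive, turn left, onto the side between $L$ and $L'$.
- If $L'$ is active and $R'$ is inactive, go straight.
- If both are active, turn right, onto the side between $R'$ and $R$.

A block corner has at most one incoming edge, unless its four blocks form a checkerboard. In that case its two incoming edges both turn left and have different successors. So the successor map is a permutation of $E_j$. Its cycles are called *$j$-contours*. Computing a successor takes $O(2^j)$ queries.

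In each of the three cases, the left blocks of an edge and of its successor lie in the same cluster. So each contour *belongs to* one cluster.

A contour has even degree at every block corner. The 4-cycles around corners generate the cycle space of the grid of blocks. Hence the parity of the number of times a walk on blocks crosses a given contour depends only on the endpoints of the walk.

Call a contour *separating* if this parity is odd for a walk from the block of $z$ to the contour's cluster. The choice of endpoint within the cluster does not matter, because a walk inside a cluster crosses no edge. While tracing a contour, we can compute the parity with $O(1)$ extra work per edge, by using an L-shaped walk.

**Lemma 6.** There are at least $c_j$ separating $j$-contours. If any separating contour exists, then $B$ is disconnected.

*Proof.* Let $\Gamma$ be a cluster not containing $z$. The sides between $\Gamma$ and its complement are exactly the edges of the contours belonging to $\Gamma$. A walk from the block of $z$ into $\Gamma$ crosses these sides an odd number of times. So one of these contours is separating.

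Conversely, no contour belonging to the cluster of $z$ is separating. A separating contour therefore implies another cluster, and Lemma 4 applies. ∎

Call an active block *trapped* if it is contained in an inactive block of a higher level, at most $J$. Let $\tau$ be the fraction of pixels that lie in at least one trapped block.

**Lemma 7 (packing).**
$$\sum_{j=0}^J4^j|E_j|\le\bigl(16+4(J+1)\tau\bigr)n^2.$$

*Proof.* Give each $j$-edge weight $4^j$. For an aligned dyadic square of side $D$, the edges of length at most $D$ on its boundary have total weight at most
$$\sum_{2^j\le D}\frac{4D}{2^j}\,4^j\le8D^2.\tag{1}$$
So the edges on the boundary of the image contribute at most $8n^2$. The edges whose left block is trapped contribute at most $4\tau n^2$ per level.

For any other edge, let $P$ be the largest inactive block containing its right block. Its left block is not trapped, so it lies outside $P$. The edge is therefore on the boundary of $P$. The maximal inactive blocks of the image are disjoint, so by (1) these edges contribute at most $8n^2$. ∎

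### 2.3 The algorithm

Put $r_j=288k/2^j$ and $T=192k$. All random choices are independent, and uniform unless stated otherwise.

1. Query $3k$ random pixels. If all are white, accept. Otherwise let $z$ be the first black one.
2. Repeat $3(J+1)$ times: pick a random pixel and read the frames of the $J+1$ blocks containing it. Reject if one of these blocks is trapped.
3. For each level $j$, repeat $r_j$ times: pick a random $j$-block of the image. If it is inactive, query $2^j$ random pixels in it, and reject if one is black.
4. For each level $j$, repeat $r_j$ times: pick a random $j$-block of the image and a random side of it. If this side is a $j$-edge with that block on its left, draw $X\in\{1,\dots,T\}$ with $\Pr[X\ge t]=1/t$. Follow successors for at most $X$ steps. Reject if the contour closes and is separating.
5. Accept.

If Step 4 uses more than $Kk\log k$ operations, where $K$ is a sufficiently large absolute constant, stop and accept.

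### 2.4 Proof of Theorem 1

**One-sided error.** By Lemmas 4 and 6, the algorithm rejects only disconnected images.

**Cost.** Step 1 costs $O(k)$. Each repetition of Step 2 costs $O(2^J)=O(k)$, and each level of Step 3 costs $O(r_j2^j)=O(k)$. With the cutoff in Step 4, the worst-case total is $O(k\log k)$.

**Rejection probability.** Suppose $\operatorname{Dist}(B)\ge n^2/k$. Then $|B|\ge n^2/k$, so Step 1 finds a black pixel except with probability at most $e^{-3}$. Fix $z$.

If $\tau\ge1/(J+1)$, Step 2 rejects except with probability at most $e^{-3}$. Assume from now on that $\tau<1/(J+1)$. Consider running all trials of Steps 3 and 4 without the cutoff.

Checking the sampled sides in Step 4 costs $O(k\log k)$. Since $\mathbb E X=O(\log k)$, Lemma 7 bounds the expected cost of tracing by
$$\sum_jr_j\cdot\frac{4^j|E_j|}{4n^2}\cdot O(2^j\log k)
=O(k\log k)\sum_j\frac{4^j|E_j|}{n^2}=O(k\log k).$$
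By Markov's inequality, for suitable $K$ the cutoff is reached with probability at most $1/10$.

If Step 3 picks an inactive $j$-block with $w$ black pixels, it rejects with probability at least $1-e^{-w/2^j}\ge\frac12\min(1,w/2^j)$. So one level-$j$ trial of Step 3 rejects with probability at least $2^jw_j/(2n^2)$.

Let $c'_j$ be the number of separating $j$-contours of length at most $T$. A level-$j$ trial of Step 4 starts on and completes a given such contour, of length $\ell$, with probability
$$\frac{4^j\ell}{4n^2}\cdot\frac1\ell.$$
These events are disjoint for different contours, so the trial rejects with probability $4^jc'_j/(4n^2)$.

At most $|E_j|/T$ contours of level $j$ are longer than $T$. Lemma 6 therefore gives $c'_j\ge c_j-4n^2/(4^jT)$. By Lemma 5,
$$\sum_j(2^jc'_j+w_j)\ge\frac{n^2}{12k}-\frac{8n^2}{T}=\frac{n^2}{24k}.$$
Hence the rejection probabilities of all trials sum to at least
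$$\frac{288k}{4n^2}\sum_j(2^jc'_j+w_j)\ge3.$$
The trials are independent, so the probability that none rejects is at most $e^{-3}$. Overall, the algorithm accepts with probability at most $2e^{-3}+1/10<1/3$. ∎

## 3. Nonadaptive lower bounds

### 3.1 Ladder images

Let $n\ge1/\varepsilon$ and $3\le W\le1/(1000\varepsilon)$. A *profile* of width $W$ is a function $f:\{1,\dots,W\}\to\{0,\dots,W\}$ with $|f(x+1)-f(x)|\le1$.

The *ladder image* of $f$ has $s=\lfloor n/(W+3)\rfloor$ consecutive vertical strips, each with local columns $0,\dots,W+2$. Put $M=\lfloor(n-W-2)/3\rfloor$. In each strip the following pixels are white:

- the two *rails* $\{0,W+1\}\times\{1,\dots,n-2\}$;
- the $M$ *rungs* $\{(x,f(x)+c):1\le x\le W\}$, with offsets $c=3,6,\dots,3M$.

All other pixels are black.

**Lemma 8.** Blacken any set of rung pixels in a ladder image, and call a rung *intact* if it remains entirely white.

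- (i) If no rung is intact, the image is connected.
- (ii) If at least a quarter of the rungs are intact, the image is $\varepsilon$-far.

*Proof.* (i) The black band between consecutive rungs has height 2 and moves by at most 1 per column, so it is connected. Every other black pixel of the ladder image is joined vertically to row $0$ or row $n-1$. These two rows are black, and column $W+2$ joins them. A blackened rung pixel joins the black regions just above and below its rung. This proves (i).

(ii) Suppose consecutive intact rungs of a strip have offsets $c<c'$. A black path cannot leave the set
$$\{(x,y):1\le x\le W,\ c<y-f(x)<c'\},$$
because the rails are white and $y-f(x)$ changes by at most 1 per step. So there are at least $sM/4-s$ components.

Changing one pixel reduces the number of components by at most 3. Since $s\ge n/(3W)$ and $M\ge n/4\ge16$,
$$\operatorname{Dist}\ge\frac{sM/4-s-1}{3}\ge\frac{sM}{24}\ge\frac{n^2}{288W}\ge\varepsilon n^2.\qquad∎$$

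### 3.2 One-sided error

By Lemma 8(i), a one-sided tester must query an entire rung to reject a ladder image. We use a chaining argument to construct a random profile for which this is hard.

**Lemma 9.** There is an absolute constant $K_1$ such that the following holds for all sufficiently large $L=2^h$. There is a random profile $f$, of fixed width $W\in[L,K_1L]$, such that every $Q\subseteq\mathbb Z^2$ with $|Q|\le L^2/4$ satisfies
$$\Pr_f[\,Q\text{ contains a vertical translate of the graph of }f\,]\le\tfrac12.$$

*Proof.* **Construction.** Put $a_i=L/2^i$ and $m_i=2^{13}i^5$. Take $h$ large enough that $m_h\le L$. For each $i=1,\dots,h$, partition $\{1,\dots,L\}$ into $m_i$ intervals of length at most $2L/m_i$. Let $I_i(u)$ be the interval containing $u$. Give every interval $I$ of every level $i$ an independent uniform bit $\xi_{i,I}$, and set
$$g_i(u)=\sum_{r=1}^ia_r\,\xi_{r,I_r(u)}.$$
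Define fixed columns by $x_1=1$ and
$$x_{u+1}=x_u+1+\sum_{i:\,I_i(u)\ne I_i(u+1)}a_i.$$
Then $W:=x_L$ satisfies $L\le W\le L+\sum_im_ia_i\le K_1L$, because $\sum_i i^52^{-i}$ converges. Also $0\le g_h<L$ and $|g_h(u+1)-g_h(u)|\le x_{u+1}-x_u$. We can therefore interpolate a profile with $f(x_u)=g_h(u)$.

**Analysis.** Let $Q_u=\{y\bmod L:(x_u,y)\in Q\}$. For $0\le i\le h$ and $c\in\mathbb Z_L$, define, with arithmetic modulo $L$,
$$\Phi_i(c)=\frac1L\sum_{u=1}^L\frac{\bigl|Q_u\cap\bigl(c+g_i(u)+\{0,\dots,a_i-1\}\bigr)\bigr|}{a_i}.$$
We have $\Phi_0(c)\le|Q|/L^2\le1/4$. If $Q$ contains the graph of $f+c$, then $\Phi_h(c)=1$.

Let $\Delta_i=\Phi_i-\Phi_{i-1}$, and condition on the bits of levels less than $i$. The bit $\xi_{i,I_i(u)}$ selects one half of the window used for $u$ in $\Phi_{i-1}(c)$. So $\Delta_i(c)$ is a sum of $m_i$ independent mean-zero terms, one for each interval $I$. Each has absolute value at most $|I|/(2L)\le1/m_i$. With $\delta_i=1/(16i^2)$, Hoeffding's inequality gives
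$$\Pr[\Delta_i(c)>\delta_i]\le e^{-m_i\delta_i^2/2}=e^{-16i}.$$

Let $N_i$ be the set of multiples of $\lceil\delta_ia_i/2\rceil$ in $\{0,\dots,L-1\}$. Then $|N_i|\le2^{i+5}i^2$, and every $c$ is within $\delta_ia_i/2$ of a point of $N_i$. Changing $c$ by 1 changes $\Delta_i(c)$ by at most $2/a_i$. Hence
$$\max_c\Delta_i(c)\le\max_{c\in N_i}\Delta_i(c)+\delta_i.$$
Except with probability at most $\sum_i2^{i+5}i^2e^{-16i}<1/2$, every $c$ therefore satisfies $\Phi_h(c)\le1/4+2\sum_i\delta_i<1$. ∎

**Proof of Theorem 2(a).** Let $L$ be the largest power of 2 with $K_1L\le1/(1000\varepsilon)$. Take the ladder image of the random profile from Lemma 9. It is always $\varepsilon$-far, by Lemma 8(ii).

Suppose a nonadaptive one-sided tester makes at most $L^2/4$ queries. Fix its coins, and apply Lemma 9 to its query set with the first coordinates reduced modulo $W+3$. With probability at least $1/2$, every rung has an unqueried pixel. Blackening these pixels gives a connected image with the same answers, so the tester accepts.

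Averaging over the coins, some $\varepsilon$-far image is accepted with probability at least $1/2$. This is a contradiction, and $L^2/4=\Omega(\varepsilon^{-2})$. ∎

### 3.3 Two-sided error

Nisan and Szegedy [9] proved that every real polynomial approximating $\mathrm{OR}$ within $1/3$ at all points of $\{0,1\}^N$ has degree $\Omega(\sqrt N)$. We use the following standard dual form; see [10].

**Fact 10.** There is an integer $K_2$ such that, for every integer $t\ge1$ and $N=K_2t^2$, there are distributions $\mu,\nu$ on $\{0,1\}^N$ with $\mu(0^N)=0$ and $\nu(0^N)\ge2/3$ whose marginals agree on every set of at most $t$ coordinates.

Indeed, linear programming duality gives a function $\psi$ with $\|\psi\|_1=1$ and $\langle\psi,\mathrm{OR}\rangle>1/3$ that is orthogonal to all polynomials of degree at most $t$. Since $\psi$ sums to zero, $\psi(0^N)<-1/3$. Take $\mu$ and $\nu$ to be twice its positive and negative parts.

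**Proof of Theorem 2(b).** Put
$$t=\lceil\log_2\varepsilon^{-1}\rceil,\qquad N=K_2t^2,\qquad \ell=\left\lfloor\frac1{2000N\varepsilon}\right\rfloor,\qquad W=(2N-1)\ell.$$
The profile is constant on $N$ *plateaus* of $\ell$ columns each. Their heights are independent and uniform in $\{0,\dots,\ell-1\}$. Consecutive plateaus are separated by $\ell$ columns, on which we interpolate.

For each rung independently, choose an independent uniform pixel on each of its plateaus. Call these $N$ pixels its *sites*. Then draw an independent vector in $\{0,1\}^N$ for each rung, and blacken the sites whose coordinates equal 1.

If the vectors come from $\mu$, the image is always connected, by Lemma 8(i). If they come from $\nu$, the rungs are intact independently with probability at least $2/3$. The image is then $\varepsilon$-far with probability $1-o(1)$ as $\varepsilon\to0$, by Lemma 8(ii).

Fix a query set $Q$ of size $q\le t\ell^2/(2e)$. Given the heights and sites, the answers have the same distribution in both cases unless some rung has at least $t$ sites in $Q$. We bound the probability of this event.

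For a fixed rung $\rho$, specified by its strip and offset, the sites are independent and uniform in $N$ fixed disjoint $\ell\times\ell$ boxes. Let $\lambda_\rho$ be the expected number of its sites in $Q$. Then $\lambda_\rho\le q/\ell^2$. Each pixel lies in the boxes of at most $\ell$ rungs, so $\sum_\rho\lambda_\rho\le q/\ell$. A union bound over rungs and $t$-sets of sites bounds the probability by
$$\sum_\rho\frac{\lambda_\rho^t}{t!}\le\frac{\ell\,(q/\ell^2)^t}{t!}\le\ell\left(\frac{eq}{t\ell^2}\right)^t\le\ell\,2^{-t}\le\frac1{2000}.$$
A tester must distinguish the two cases with advantage at least $1/3-o(1)$. It therefore needs more than $t\ell^2/(2e)=\Omega(\varepsilon^{-2}/\log^3\varepsilon^{-1})$ queries. ∎

## 4. A superlinear lower bound for adaptive testers

Fix an integer $m\ge1$. We show that, for sufficiently small $\varepsilon$ and then sufficiently large $n$, every tester makes at least $m/(2048\varepsilon)$ queries. This proves Theorem 3.

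We build one distribution on connected images and $m$ perturbations of it. The scales are hidden so that queries spent detecting one perturbation give little help with the others. In this section, a *block* is any aligned square whose side is a power of 2.

### 4.1 A tree of scales

Build a rooted tree of depth $m$ in depth-first order, numbering its nodes $1,2,\dots$ in preorder. Give the node $v$ numbered $r$ the parameters
$$b_v=2^{2^r},\qquad d_v=b_v^2.$$
If $v$ has depth less than $m$, give it $8^{d_v}$ children. The construction terminates, by induction on the remaining depth.

Let $D=\max_vd_v$. This depends only on $m$. Assume $\varepsilon\le1/(128D)$. Associate with $v$ the interval
$$I_v=\bigl(b_v,\ \max\{d_u:u\text{ is in the subtree of }v\}\bigr].$$
By the preorder numbering, the intervals of siblings are disjoint.

### 4.2 The distributions

Partition the image into blocks of side $D$, called *regions*, and make any leftover pixels black. The regions are generated independently.

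**The distribution $\mathcal Y$.** In each region, choose a root-to-leaf path $v_0,\dots,v_m$ by repeatedly taking a uniform child. Divide the region into blocks of side $d_{v_m}$, called *patches*. Color each patch entirely black or entirely white, uniformly and independently. Finally, blacken the frames of all patches. The resulting image is always connected.

**The distribution $\mathcal N_i$, for $1\le i\le m$.** Proceed in the same way, with one extra step before blackening the frames. Write $b=b_{v_i}$ and $d=d_{v_i}$. With probability $128\varepsilon d$, declare the region *defective*. In a defective region, each block of side $d$ independently chooses a uniform sub-block of side $b$ and flips its color. Each pixel of a defective region is thus flipped with probability $b^2/d^2=1/d$.

**Lemma 11.** An image from $\mathcal N_i$ is $\varepsilon$-far with probability tending to 1 as $n\to\infty$.

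*Proof.* Call a block of side $d$ in a defective region *good* if its patch is white and its flipped sub-block lies in its central $d/2\times d/2$ square. This has probability $1/8$.

Consider a connected image $B'$ and a good block. One of the following holds.

- $B'$ omits all $b^2=d$ pixels of the flipped sub-block.
- $B'$ contains a path from that sub-block to the block's frame. This path uses at least $d/4-1\ge d/8$ originally white pixels of the block.
- $B'$ is nonempty and contained in the block.

The last case holds for at most one good block. So the distance is at least $\sum_{\text{good blocks}}d/8-D$. The regions contribute independent, identically distributed, bounded amounts to this sum. Each has mean
$$\mathbb E\left[128\varepsilon d\cdot\frac{D^2}{d^2}\cdot\frac18\cdot\frac d8\right]=2\varepsilon D^2.$$
The law of large numbers completes the proof. ∎

### 4.3 Indistinguishability

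Fix a deterministic algorithm making at most $q$ queries. Let $t_G$ be its number of queries in region $G$. For pixels $p,p'\in G$, let $\sigma(p,p')$ be the side of the smallest block containing both.

Let $v_0,\dots,v_m$ be the path of $G$. Say that the run *hits level $i$ in $G$* if two of its queries in $G$ satisfy $\sigma(p,p')\in I_{v_i}$. Put
$$Z_{G,i}=\min(t_G,d_{v_i})\cdot\mathbf 1[\text{the run hits level $i$ in }G].$$

**Lemma 12.**
$$\Pr_{\mathcal Y}[\text{accept}]-\Pr_{\mathcal N_i}[\text{accept}]\le128\varepsilon\sum_G\mathbb E_{\mathcal Y}Z_{G,i}.$$

*Proof.* The paths have the same distribution under $\mathcal Y$ and $\mathcal N_i$. Fix all of them, and fix a transcript of queries and answers. The probability of the transcript is the product, over regions, of the probability that the region agrees with the recorded answers.

For a region $G$, let this probability be $y$ if $G$ is not defective, and $y'$ if it is. Write $b=b_{v_i}$ and $d=d_{v_i}$. The flips are independent of the patch colors, and they miss all queries with probability at least $1-\min(1,t_G/d)$. Hence
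$$y'\ge\bigl(1-\min(1,t_G/d)\bigr)y.$$

Suppose the transcript does not hit level $i$ in $G$. Since $(b,d_{v_m}]\subseteq I_{v_i}$, all queries in any one patch lie in a single block of side $b$. Whatever the flips are, these blocks have independent uniform colors before the frames are blackened. So $y'=y$ in this case.

The region is defective with probability $128\varepsilon d$. Its factor under $\mathcal N_i$ is therefore at least $(1-128\varepsilon Z_{G,i})y$, which is nonnegative. Multiplying over regions, the probability of the transcript under $\mathcal N_i$ is at least $1-128\varepsilon\sum_GZ_{G,i}$ times its probability under $\mathcal Y$. Sum over accepting transcripts and average over the paths. ∎

**Lemma 13.** For every region $G$,
$$\sum_{i=1}^m\mathbb E_{\mathcal Y}Z_{G,i}\le4\,\mathbb E_{\mathcal Y}t_G.$$

*Proof.* In any run, the indices $i$ with $d_{v_{i-1}}<t_G$ form an initial segment. The last of them contributes at most $t_G$. The earlier ones have $d_{v_i}<t_G$, and these values at least double with $i$, so they contribute at most $2t_G$. These indices therefore contribute at most $3t_G$ in total.

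For the remaining indices, condition on the image outside $G$. This determines whether the algorithm ever queries $G$. If it does not, every $Z_{G,i}$ is zero.

Otherwise fix $i$, condition also on $v_{i-1}$, and put $s=d_{v_{i-1}}$. The algorithm is now a binary decision tree on the pixels of $G$. Its first $s$ queries in $G$ thus lie in a fixed set of fewer than $2^s$ pixels. That set has fewer than $4^s$ pairs. Each pair's value of $\sigma$ lies in $I_v$ for at most one child $v$ of $v_{i-1}$. Since $v_i$ is uniform among $8^s$ children, under this conditioning
$$\mathbb E\bigl[Z_{G,i}\,\mathbf 1[t_G\le s]\bigr]\le s\cdot\frac{4^s}{8^s}=s2^{-s}.$$
We have $s\ge i+3$, and $\sum_{i\ge1}(i+3)2^{-(i+3)}<1$. So the remaining indices contribute at most $\Pr[t_G\ge1]\le\mathbb E\,t_G$ in expectation. ∎

**Proof of Theorem 3.** Lemmas 12 and 13 give
$$\sum_{i=1}^m\Bigl(\Pr_{\mathcal Y}[\text{accept}]-\Pr_{\mathcal N_i}[\text{accept}]\Bigr)\le512\,\varepsilon q.$$
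Averaging over coins extends this inequality to randomized algorithms. For an $\varepsilon$-tester and large $n$, Lemma 11 shows that every term on the left is at least $1/4$. Hence $q\ge m/(2048\varepsilon)$. Taking $m>2048C$ proves the theorem. ∎

## References

1. S. Raskhodnikova. Approximate testing of visual properties. RANDOM 2003.
2. P. Berman, S. Raskhodnikova, G. Yaroslavtsev. $L_p$-testing. STOC 2014.
3. P. Berman, M. Murzabulatov, S. Raskhodnikova, D.-F. Ristache. Testing connectedness of images. RANDOM 2023; arXiv:2312.03681.
4. D. Palit, R. K. S. Pallavoor, S. Raskhodnikova, N. Varma. Testing connectedness and edge connectedness. arXiv:2610.21299, 2026.
5. B. Chazelle, R. Rubinfeld, L. Trevisan. Approximating the minimum spanning tree weight in sublinear time. SIAM J. Comput., 2005.
6. A. Czumaj, F. Ergün, L. Fortnow, A. Magen, I. Newman, R. Rubinfeld, C. Sohler. Approximating the weight of the Euclidean minimum spanning tree in sublinear time. SIAM J. Comput., 2005.
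7. P. Berman, M. Murzabulatov, S. Raskhodnikova. Tolerant testers of image properties. ACM Trans. Algorithms, 2022.
8. P. Berenbrink, B. Krayenhoff, F. Mallmann-Trenn. Estimating the number of connected components in sublinear time. Inf. Process. Lett., 2014.
9. N. Nisan, M. Szegedy. On the degree of Boolean functions as real polynomials. Computational Complexity, 1994.
10. A. Bogdanov, Y. Ishai, E. Viola, C. Williamson. Bounded indistinguishability and the complexity of recovering secrets. CRYPTO 2016.
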